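\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T_{\mathfrak g}}
\newcommand{\Oh}{\hat\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Wheels and Wheeling from a Two-by-Two Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan, Garoufalidis, Rozansky and Thurston proposed a formula for the
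Kontsevich integral of the unknot (``Wheels'') and a map relating the two
products of uni-trivalent diagrams (``Wheeling''), and verified both after
evaluation in semi-simple Lie algebras. We give a short proof of both
statements for the diagrams themselves. Wheeling comes from the determinant
of a $2\times2$ matrix that sorts words by their first and last letters.
Wheels then follows from one linear equation, which says that the closure of
a single crossing is unknotted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The theorems}
The two theorems of this note come first, with the notation they need. Both
were conjectured in~\cite{BGRT} and have since been proved (see
Section~\ref{postscript}); what is new here is the proof. For background on
diagrams see~\cite{BN,CDM}. Coefficients are complex, and all spaces are
completed by degree, which is half the number of vertices.

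Write $\B'$ for the space of vertex-oriented uni-trivalent diagrams modulo
$AS$ and $IHX$. Univalent vertices are called \emph{legs}. Write $\A'$ for
the space of diagrams whose legs are attached to a directed line, the
\emph{skeleton}, modulo $AS$, $IHX$ and $STU$. Requiring a leg in every
component defines subspaces $\B\subset\B'$ and $\A\subset\A'$. Disjoint union
makes $\B'$ a commutative algebra, and juxtaposition does the same for $\A'$.
Averaging over the orders in which the legs can be attached to the skeleton
gives a linear isomorphism $\chi:\B'\to\A'$ that takes $\B$ onto $\A$.
Closing the skeleton into a circle is also an isomorphism. All of this is
in~\cite{BN}.

Let $Z$ be the framed Kontsevich integral of~\cite{LM1}, and let
$Z(\bigcirc)=1+\cdots\in\A$ be its value on the $0$-framed unknot.

\begin{theorem}[Wheels]\label{wheels}
$Z(\bigcirc)=\chi\Omega$, where
$\Omega=\exp\sum_{n\ge1}b_{2n}\omega_{2n}\in\B$.
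\end{theorem}

In this formula:
\begin{itemize}
\item $\omega_{2n}$ is the \emph{wheel}, a cycle of $2n$ trivalent vertices,
all oriented alike and each carrying a leg.
\item The coefficients are given by
$\sum_{n\geq1} b_{2n}u^{2n}=\frac12\log\frac{\sinh(u/2)}{u/2}$.
\item The exponential is taken with respect to disjoint union.
\end{itemize}

The second theorem uses $\Omega$ as an operator. For $C,D\in\B'$, let
$\hat CD$ be the sum of all ways of gluing every leg of $C$ to a leg of $D$.

\begin{theorem}[Wheeling]\label{wheeling}
The map $\chi\Oh:\B'\to\A'$ is an isomorphism of algebras.
\end{theorem}

Theorems 1 and 2 of~\cite{BGRT} are the semi-simple case of the following
corollary. Let $\g$ be a finite-dimensional Lie algebra with an invariant
non-degenerate symmetric form, used to identify $\g$ with $\g^*$. Let $\T$
be the evaluation of diagrams in $\g$, which puts the structure tensor at
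each trivalent vertex and contracts along the edges~\cite{BN}. Put
$j(z)=\det\frac{\sinh(\ad z/2)}{\ad z/2}$, and let $\partial(j^{1/2})$ be
the corresponding constant coefficient differential operator on $S(\g)$.

\begin{corollary}
Degree by degree, $\T\chi^{-1}Z(\bigcirc)=\T\Omega=j^{1/2}$. Moreover
$\T\Oh=\partial(j^{1/2})\T$, and this map takes disjoint union to the product
that $S(\g)^\g$ receives from $U(\g)^\g$ by symmetrization.
\end{corollary}

\begin{proof}
The map $\T$ respects products. It turns $\chi$ into symmetrization, gluing
into contraction, and $\omega_{2n}$ into the trace of $(\ad z)^{2n}$. So it
turns $\Omega$ into $j^{1/2}$ and $\Oh$ into $\partial(j^{1/2})$. Now apply
it to Theorems~\ref{wheels} and~\ref{wheeling}.
\end{proof}

\begin{remark}
Beyond the facts about diagrams recalled above, the proof of
Theorem~\ref{wheeling} uses only that $\log(e^xe^y)$ is a Lie series. The
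proof of Theorem~\ref{wheels} also uses two general properties of $Z$ on
tangles, stated in Section~\ref{unknot}.
\end{remark}

\subsection{The plan}
Both theorems come from one identity between diagrams with legs labeled $x$
and $y$. Section~\ref{determinant} proves it and deduces
Theorem~\ref{wheeling}. Section~\ref{unknot} shows that $Z(\bigcirc)$ is
determined by a linear equation, and that $\chi\Omega$ solves this equation.
Here is the identity.

\begin{theorem}\label{identity}
(Notation and proof in Section~\ref{determinant}.) Modulo link relations,
\[
  \Omega(x)\,\Omega(y)\,e^xe^y\equiv\Omega(x+y)\,e^{x+y}.
\]
\end{theorem}

The idea is to attach to a group-like series $g=1+x+y+\cdots$ a $2\times2$
matrix, and to let $J(g)$ be the square root of its determinant. Modulo link
relations, $J(g)g$ does not depend on $g$. For $g=e^xe^y$ the matrix is
triangular, and for $g=e^{x+y}$ it is the identity plus a matrix of rank
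one. These two determinants give the two sides of Theorem~\ref{identity}.

\subsection{Postscript}\label{postscript}
The proof in~\cite{BGRT} covers semi-simple Lie algebras. It relies on the
comparison of $Z$ with quantum group invariants, on the isomorphisms of
Duflo, Harish-Chandra and Chevalley, and on Kirillov's character formula.
None of these is used here.

The full Theorem~\ref{wheels} is due to Bar-Natan, Le and
Thurston~\cite{BLT}; see also~\cite{Th} and~\cite[Chapter~11]{CDM}. They
extract Wheeling from the Kontsevich integral of a Hopf link with one
component doubled. They then obtain Wheels from the $n$-fold cables of the
unknot for all $n$, and identify the numbers $b_{2n}$ by a separate
computation. The proof below needs no Hopf link and only one cable, and the
numbers $b_{2n}$ are produced by the determinant.

Wheeling, which Deligne conjectured independently, also follows from
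Kontsevich's deformation quantization~\cite{Ko}, and from Kricker's
diagrammatic version~\cite{Kr1,Kr2} of the Clifford algebra argument
of~\cite{AM1}. The work closest to Section~\ref{determinant} is that of
Alekseev and Torossian~\cite{AT}. They show that for metrized Lie algebras
the second Kashiwara--Vergne equation follows from the first. Their argument
establishes a cocycle equation in three variables, solves it, and identifies
the solution from a second order expansion of the Campbell--Hausdorff
series. Lemma~\ref{variation}, with the two determinants just described,
takes the place of these three steps. I have not found that lemma in the
literature.

\subsection{Acknowledgement}
Several ideas below are borrowed. Deforming $e^{x+y}$ into $e^xe^y$ along
tangential derivations, while keeping track of a divergence, is the method
of Kashiwara and Vergne~\cite{KV}. It was carried out for metrized Lie
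algebras in~\cite{Ve,AM2,AT}, and the formula for the divergence and the use
of reversed traces follow~\cite{AT}. Matrices related to ours occur in the
study of Fox pairings~\cite{MT} and of universal Poisson
brackets~\cite{Na}. The calculus of labeled legs and link relations comes
from~\cite{Aa}. The idea of computing $Z(\bigcirc)$ by cabling the unknot
belongs to~\cite{BLT}, where Lemma~\ref{cable} (a case of a formula of Le)
and Corollary~\ref{eigen} also appear. Gaussian computations like
Lemma~\ref{gauss} are found in~\cite{BLT,BL}.

\section{The determinant}\label{determinant}

\subsection{The diagrams}
We work with diagrams that have a skeleton line and may also have free legs
labeled $x=x_1$ or $y=x_2$, modulo $AS$, $IHX$ and $STU$. They are multiplied
by juxtaposition. Diagrams that do not touch the skeleton are central, and
those elements of $\B'$ that have no legs act as scalars throughout.

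\begin{itemize}
\item For $C\in\B'$, $C(x)$ is $C$ with all legs labeled $x$, placed beside
the skeleton. Labels such as $x+ty$ are expanded multilinearly.

\item A word in $x,y$ stands for the skeleton with legs attached that spell
this word. This gives a meaning to series such as $e^xe^y$.

\item A \emph{strut} is a component consisting of one edge with two free
ends. We write $(x,y)$ for the strut with ends labeled $x$ and $y$.

\item If $E$ does not touch the skeleton, $\la E,F\ra_x$ is the sum, over all
bijections between the $x$-legs of $E$ and those of $F$, of the diagrams
obtained by gluing. One of the two sides will always be free of struts, so
no circles without vertices are created and the sums are finite in each
degree. We abbreviate $\la C(x),D(x)\ra_x$ to $\la C,D\ra$.
\end{itemize}

Counting gluings gives the following rules, for $C,D\in\B'$:
\begin{align}
  \chi C&=\la C(x),e^x\ra_x,\label{r1}\\
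  (\hat CD)(y)&=\la C(x),D(x+y)\ra_x,\label{r2}\\
  \la D(x),C(x)F\ra_x&=\la(\hat CD)(x),F\ra_x,\label{r3}\\
  \la C(x)D(y),F(x+y)\ra_{x,y}&=\la C(x)D(x),F(x)\ra_x,\label{r4}\\
  \la C(x),e^{t(x,y)}F\ra_x&=\la C(x+ty),F\ra_x.\label{r5}
\end{align}
In~\eqref{r4}, $F$ has only one label and both labels are glued on the left.

Take a diagram with one additional leg, the \emph{root}. Its
\emph{$x$-link relation} is the sum, over its $x$-legs, of the diagrams
obtained by attaching the root next to that leg. Each new vertex is oriented
so that the leg $x$ becomes the bracket $[x,\text{root}]$. The $y$-link
relations are defined in the same way, and $\equiv$ denotes equality modulo
both kinds.

By $AS$ and $IHX$, a diagram that does not touch the skeleton is
\emph{invariant}: attaching an edge next to each of its legs in turn, and
summing, gives zero. This has two consequences.
\begin{itemize}
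\item[(L1)] Pairing with $C(x)$ kills $x$-link relations, by the invariance
of $C$. It takes $y$-link relations to $y$-link relations.
\item[(L2)] A $y$-link relation that has no $x$-legs and does not touch the
skeleton is zero. Indeed, by invariance it equals, up to sign, the diagram
in which the root is attached next to itself, and this vanishes by $AS$.
\end{itemize}

\subsection{The words}
Let $R=\mathbb C\la\!\la x,y\ra\!\ra$, and let $u\mapsto\bar u$ be the
anti-automorphism of $R$ with $\bar x_i=-x_i$. Every Lie series $a\in R$
satisfies $\bar a=-a$. We draw Lie monomials as rooted trees, oriented so
that by $STU$ the tree of $a$, attached to the skeleton, equals the
combination of words $a$.

\begin{itemize}
\item Let $\tr(x_{i_1}\cdots x_{i_k})$ be the wheel made from the tree
$[x_{i_1},[\cdots[x_{i_k},v]\cdots]]$ by joining its root to the leaf $v$,
and put $\tr1=0$. A wheel can be rotated. It can also be read backwards,
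which costs one sign at each vertex by $AS$. Hence
\begin{equation}\label{trace}
  \tr(uu')=\tr(u'u),\qquad \tr\bar u=\tr u.
\end{equation}
In particular $\tr x_i=0$. Since
$\log\frac{e^u-1}{u}=\frac u2+\log\frac{\sinh(u/2)}{u/2}$, we get
\begin{equation}\label{omega}
  \Omega(u)=\exp\Big(\frac12\tr\log\frac{e^u-1}{u}\Big)
  \qquad\text{for }u=x,\ y,\ x+y.
\end{equation}

\item For a $2\times2$ matrix $N$ over $R$, put $\tr N=\tr N_{11}+\tr N_{22}$.
This trace is again cyclic. Let $\Sigma(N)\in R$ be the sum of all four
entries, and let $X=\diag(x_1,x_2)$.

\item Two Lie series $a_1,a_2$ define a \emph{tangential derivation} $\xi$ of
$R$ by $\xi x_i=[x_i,a_i]$. It acts as a derivation on diagrams too,
replacing one leg $x_i$ at a time by the tree $[x_i,a_i]$. The two actions
agree on words by $STU$, and $\xi$ commutes with $\tr$ by $IHX$. Sorting
words by their last letter, we write $a_i=\sum_jA_{ij}x_j$. This defines a
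matrix $A$.
\end{itemize}

The next lemma is integration by parts, with $\tr(AX)$ as the divergence
of $\xi$.

\begin{lemma}\label{parts}
For every $F$ we have $\xi F+\tr(AX)F\equiv0$.
\end{lemma}

\begin{proof}
Let $p=\sum_jP_jx_j$ be a Lie series. Replacing one leaf $x_j$ of $p$ by $v$,
in all possible ways, gives $\ad(P_j)v$, where $\ad$ is extended
multiplicatively to words. This is clear for a generator. It passes from $p$
and $p'$ to $[p,p']=\sum_j(pP'_j-p'P_j)x_j$ by the Leibniz rule.

Now put the rooted trees $a_i$ beside $F$, take the $x_i$-link relation, and
sum over $i$. Attaching the root to the legs of $F$ gives $\xi F$. Attaching
it to the $x_i$-legs of $a_i$ closes up $\ad(A_{ii})[x_i,v]$, and so gives
$\sum_i\tr(A_{ii}x_i)F=\tr(AX)F$.
\end{proof}

\subsection{The matrix}

\begin{definition}
Let $g=e^w$, where $w=x+y+\cdots$ is a Lie series. Sorting the words of
length at least two by their first and last letters, write
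\[
  g=1+x+y+\sum_{i,j}x_iG_{ij}x_j.
\]
This determines the matrix $G$. Put
\[
  M=I+GX,\qquad J(g)=\exp\Big(\frac12\tr\log M\Big).
\]
Thus $g=1+\Sigma(XM)$, and $J(g)$ plays the part of $\sqrt{\det M}$.
\end{definition}

\begin{proposition}\label{constant}
Modulo link relations, $J(g)g$ is independent of $g$.
\end{proposition}

\begin{proof}
Join two given series $w_0,w_1$ by $w=(1-t)w_0+tw_1$, and let a dot denote
$d/dt$. There is a tangential derivation $\xi$, depending on $t$, with
$\xi w=\dot w$. To see this, construct $a_1,a_2$ degree by degree. In degree
$n+1\ge2$ the equation prescribes $[x,a_1^{(n)}]+[y,a_2^{(n)}]$ as a Lie
polynomial built from $w$ and the lower terms of $a_1,a_2$. By the Jacobi
identity every Lie polynomial of degree $n+1$ has this form. The
coefficients can be taken polynomial in $t$.

As $\xi$ and $d/dt$ are derivations, $g=e^w$ satisfies $\dot g=\xi g$.
Lemma~\ref{variation} below gives $\dot J=\xi J+\tr(AX)J$ for $J=J(g)$. So,
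by Lemma~\ref{parts},
\[
  \frac{d}{dt}(Jg)=\xi(Jg)+\tr(AX)\,Jg\equiv0.
\]
Integrate from $0$ to $1$.
\end{proof}

\begin{lemma}\label{variation}
If $\dot g=\xi g$, then
$\frac{d}{dt}\tr\log M=\xi\tr\log M+2\tr(AX)$.
\end{lemma}

\begin{proof}
Put $a=\diag(a_1,a_2)$ and $B_{ji}=\overline{A_{ij}}$. Applying the bar to
$a_i=\sum_jA_{ij}x_j$ gives $a_i=\sum_jx_jB_{ji}$. Therefore, for every
matrix $N$,
\[
  \Sigma(Na)=\Sigma(NAX),\qquad \Sigma(aN)=\Sigma(XBN).
\]
Since $\xi X=Xa-aX$, we find
\begin{align*}
  \xi g&=\Sigma\big(X\,\xi M+XaM-aXM\big)\\
       &=\Sigma\big(X(\xi M+[a,M])+XMa-aXM\big)\\
       &=\Sigma\big(X(\xi M+[a,M]+MAX-BXM)\big).
\end{align*}
The matrix in the inner parentheses has the form $G'X$, because
$\xi M+[a,M]=(\xi G+[a,G])X$ and $BXM=(B+BXG)X$. On the other hand
$\dot g=\Sigma(X\dot GX)$. Comparing first and last letters gives
$\dot G=G'$, that is,
\[
  \dot M=\xi M+[a,M]+MAX-BXM.
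\]
Multiply by $M^{-1}$ and take the trace. By cyclicity the commutator drops
out, and $\tr(M^{-1}dM)=d\tr\log M$ for both $d=d/dt$ and $d=\xi$. Thus
\[
  \frac{d}{dt}\tr\log M=\xi\tr\log M+\tr(AX)-\tr(BX).
\]
Finally, by~\eqref{trace},
$\tr(BX)=\sum_i\tr(\overline{A_{ii}}\,x_i)=-\sum_i\tr(x_iA_{ii})=-\tr(AX)$.
\end{proof}

\begin{remark}
The divergence appears twice, once from the first letters and once from the
last. This accounts for the square root in $J$, and hence for the factor
$\frac12$ in the definition of the $b_{2n}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{identity}]
We apply Proposition~\ref{constant} to $e^xe^y$ and $e^{x+y}$.

No word of $e^xe^y$ begins with $y$ and ends with $x$. A word of $e^xe^y$
that begins and ends with $x_i$ is a power of $x_i$. So $M$ is triangular,
with diagonal entries $(e^x-1)/x$ and $(e^y-1)/y$. By~\eqref{omega},
$J(e^xe^y)=\Omega(x)\Omega(y)$.

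For $e^s$, with $s=x+y$, all four entries of $G$ equal $h=(e^s-1-s)/s^2$.
Hence $\tr\big((GX)^k\big)=\tr\big((hs)^k\big)$ for $k\ge1$, and
\[
  \tr\log M=\tr\log(1+hs)=\tr\log\frac{e^s-1}{s}.
\]
By~\eqref{omega}, $J(e^{x+y})=\Omega(x+y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wheeling}]
By~\eqref{r1} and~\eqref{r3}, $\chi\Oh C=\la C(x),\Omega(x)e^x\ra_x$. Pair
both sides of Theorem~\ref{identity} with $C(x)D(y)$. The link relations
vanish by (L1). The left side becomes $(\chi\Oh C)(\chi\Oh D)$, and
by~\eqref{r4} the right side becomes $\chi\Oh(CD)$. Also $\chi\Oh1=1$, and
$\Oh$ has the inverse $\widehat{\Omega^{-1}}$.
\end{proof}

\begin{corollary}\label{eigen}
For every $C\in\B'$ we have $\hat C\Omega=\la C,\Omega\ra\,\Omega$.
\end{corollary}

\begin{proof}
In Theorem~\ref{identity}, discard all diagrams that touch the skeleton.
This respects all the relations, and leaves
$\Omega(x)\Omega(y)\equiv\Omega(x+y)$. Pair with $C(x)$ and use~\eqref{r2}.
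The link relations vanish by (L1) and (L2).
\end{proof}

\section{Proof of Theorem~\ref{wheels}}\label{unknot}

Let $\Theta\in\A$ be the diagram with one chord. Let $\psi:\A'\to\A'$ be the
linear map with $\psi\chi C=2^k\chi C$ whenever $C$ has $k$ legs; it
corresponds to the substitution $C(y)\mapsto C(2y)$. Consider the following
linear equation for $\mu\in\A$:
\begin{equation}\label{equation}
  \psi\big(\mu\,e^{\Theta/4}\big)=\mu\,e^{\Theta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{wheels}]
By the two lemmas below, $Z(\bigcirc)$ and $\chi\Omega$ both
satisfy~\eqref{equation}. So does their difference, which lies in $\A$ and
has no constant term. If it were non-zero, its part of lowest degree would be
fixed by $\psi$. But every diagram of positive degree in $\B$ has a leg, so
the eigenvalues of $\psi$ in positive degrees of $\A$ are among
$2,4,8,\dots$.
\end{proof}

The first lemma uses two theorems of Le and Murakami.
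\begin{itemize}
\item \cite{LM1} The invariant $Z$ extends to framed tangles with
parenthesized ends, compatibly with stacking tangles and with placing them
side by side. The extension depends on an associator, but its values on
knots do not. A positive crossing of two upward strands, parenthesized
together, has the value $e^{\Theta_{12}/2}$ followed by the transposition,
where $\Theta_{12}$ is a chord joining the strands. Raising the framing of a
knot by one multiplies $Z$ by $e^{\Theta/2}$.

\item \cite{LM2} The associator can be chosen so that the following holds for
every component of every tangle. Replace the component by two parallel
copies, with corresponding ends parenthesized together. Then $Z$ changes by
the map $\Delta$ that sums over all ways of lifting the vertices on this
component to the two copies.
\end{itemize}

\begin{lemma}\label{cable}
The element $\nu=Z(\bigcirc)$ satisfies~\eqref{equation}.
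\end{lemma}

\begin{proof}
Draw the unknot as a cup followed by a cap. Double both, and insert a
positive crossing between the two upward strands. The result is the unknot
with framing $1$. Hence
\[
  \nu\,e^{\Theta/2}=\cl\big(\Delta(\nu)\,e^{\Theta_{12}/2}\big),
\]
where $\cl$ joins the two strands, one after the other, into a single circle.
We have $\Delta\Theta=\Theta_1+\Theta_2+2\Theta_{12}$, where $\Theta_i$ is an
isolated chord on strand $i$ and is central. So
$e^{\Theta_{12}/2}=\Delta(e^{\Theta/4})\,e^{-(\Theta_1+\Theta_2)/4}$, and
\[
  \nu\,e^{\Theta/2}=\cl\Delta\big(\nu\,e^{\Theta/4}\big)\cdot e^{-\Theta/2}.
\]
It remains to see that $\cl\Delta=\psi$. The map $\Delta$ puts a copy of
$e^x$ on each strand, and $\cl$ turns these into $e^xe^x=e^{2x}$. Now
use~\eqref{r1}.
\end{proof}

\begin{lemma}\label{gauss}
The element $\chi\Omega$ satisfies~\eqref{equation}.
\end{lemma}

\begin{proof}
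Let $q\in\B$ be the strut, so that $\chi q=\Theta$. Put $c=\la q,\Omega\ra$
and $\lambda=\la\Omega,\Omega\ra$. These are scalars, and $\lambda=1+\cdots$
is invertible. By definition $\Oh q=q+c$. By Corollary~\ref{eigen},
$\Oh\Omega=\lambda\Omega$ and $\hat q\Omega=c\Omega$.

For $t\in\mathbb C$ we compute $\Oh(\Omega e^{tq/2})$ in two ways. By
Theorem~\ref{wheeling},
\[
  \chi\Oh\big(\Omega e^{tq/2}\big)=\lambda e^{tc/2}\,(\chi\Omega)\,e^{t\Theta/2}.
\]
On the other hand, use~\eqref{r2} and $q(x+y)=q(x)+2(x,y)+q(y)$. Then
use~\eqref{r3} with $\hat q\Omega=c\Omega$, and finally~\eqref{r5}:
\begin{align*}
  \Oh\big(\Omega e^{tq/2}\big)(y)
   &=e^{tq(y)/2}\,\big\la\Omega(x),\,e^{tq(x)/2}e^{t(x,y)}\Omega(x+y)\big\ra_x\\
   &=e^{tq(y)/2}e^{tc/2}\,\big\la\Omega(x),\,e^{t(x,y)}\Omega(x+y)\big\ra_x\\
   &=e^{tq(y)/2}e^{tc/2}\,\big\la\Omega(x+ty),\,\Omega(x+y)\big\ra_x.
\end{align*}
Comparing the two results,
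\[
  \chi^{-1}\big((\chi\Omega)\,e^{t\Theta/2}\big)(y)
  =\lambda^{-1}e^{tq(y)/2}\,\big\la\Omega(x+ty),\,\Omega(x+y)\big\ra_x.
\]
Take $t=\frac12$ and replace $y$ by $2y$ to get the left side
of~\eqref{equation}. Take $t=2$ to get the right side. The results are
\[
  \lambda^{-1}e^{q(y)}\big\la\Omega(x+y),\Omega(x+2y)\big\ra_x
  \qquad\text{and}\qquad
  \lambda^{-1}e^{q(y)}\big\la\Omega(x+2y),\Omega(x+y)\big\ra_x,
\]
and they are equal because the pairing is symmetric.
\end{proof}

\end{document}
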